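\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\begin{document}
\title{Closed forms for Ramanujan-type generating functions modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weakly holomorphic modular form of half-integral weight $k\leq 3/2$ with an eta-quotient multiplier, of any level and with any poles. For all but finitely many primes $\ell$ we construct an explicit holomorphic form $G$ modulo $\ell$ with $U_\ell f\equiv U_\ell G$. This removes the theta-series hypothesis from a construction of Wang, which in negative weight applies to fourteen functions. For $k\leq 1/2$ and $\ell$ ordinary in weight $3-k$, we show that a normalized $G$ is itself one of the iterates $U_\ell^jf$, and that the hypothesis on $\ell$ cannot be dropped. The result extends to mock theta functions of weight $1/2$. It gives Hecke-type congruences modulo every prime $\ell\geq 7$ for partitions, for overpartitions and for Ramanujan's third order mock theta function.
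\end{abstract}
\keywords{Ramanujan-type congruences, Rankin-Cohen brackets, supersingular points, mock theta functions, partitions}
\subjclass[2020]{11F33, 11F37, 11P83}
\maketitle

\section{Introduction}
The partition function satisfies
\[
p(\ell n-\delta_\ell)\equiv 0\pmod\ell\quad\text{for }\ell=5,7,11,\qquad \delta_\ell:=(\ell^2-1)/24.
\]
These congruences of Ramanujan say that $1/\eta(\tau)=\sum p(n)q^{n-1/24}$ is annihilated modulo $\ell$ by the operator
\[
U_\ell:\ \sum_{n\in\frac1{24}\Z}a(n)q^n\longmapsto\sum_{n\in\frac1{24}\Z}a(\ell n)q^n,\qquad q=e^{2\pi i\tau}.
\]
By a theorem of Ahlgren and Boylan \cite{AB}, this happens for no larger prime. One would therefore like formulas for $U_\ell(1/\eta)$ and for the higher iterates modulo $\ell$.

Bringmann, Craig and Ono \cite{BCO} described the first of these series by means of a Rankin-Cohen bracket. For forms $f,h$ of weights $a,b$ and $\theta=q\,d/dq$, the $n$-th bracket is
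\[
[f,h]_n:=\sum_{j=0}^n(-1)^j\binom{a+n-1}{n-j}\binom{b+n-1}{j}\theta^jf\cdot\theta^{n-j}h.
\]
Wang \cite{W1} extended the construction to certain eta-quotients of weight $-1/2$ (Type I), and to certain weakly holomorphic and mock modular forms of weight $3/2$ (Types II and III). In each case he needs an eta-quotient of weight $1/2$ that is a theta series and cancels the poles of $f$. In negative weight this leaves fourteen primitive functions. In weight $3/2$, for suitable levels, he also obtains a closed formula for the second iterate, of the shape
\begin{equation}\label{eq_32}
a(\ell^2n)\equiv\pm\left(1\pm\leg n\ell\right)a(n)\pmod\ell.
\end{equation}
For the smallest parts function this is due to Ono \cite{O2}; see also \cite{AK}. Congruences of this kind modulo prime powers, in weights at least $3/2$, are proved in \cite{W2}. We know of no counterpart of \eqref{eq_32} for all primes below weight $3/2$. The iterates of $U_\ell$ on $1/\eta$ and on its powers are known to be eventually periodic \cite{O1,FKO,BW,BLMT}, but those works compute the terms one prime at a time.

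Here we replace the theta series by a form of the complementary weight $3-k$. This gives a construction in every weight $k\leq 3/2$, and it supplies the missing formula.

Let $g=\prod_{\delta\mid N}\eta(\delta\tau)^{e_\delta}$ be any eta-quotient of half-integral weight $k_g$. Its only role is to fix a multiplier $\nu$. For $k\equiv k_g\pmod 2$ put $M^!_k(\nu):=g\cdot M^!_{k-k_g}(\Gamma_0(N))$, and let $M_k(\nu)$ be the subspace of forms holomorphic at the cusps. Shimura's spaces with real Nebentypus are of this kind. We use the notation
\[
v:=\frac{\ell-1}2,\qquad r:=\frac32-k,\qquad s:=v-r.
\]
The principal parts of $f=\sum a(n)q^n\in M_k^!(\nu)$ are those of the expansions of $f|_k\sigma$, $\sigma\in\SL_2(\Z)$, in rational powers of $q$. We reduce them modulo a fixed prime above $\ell$. We call $\ell$ \emph{admissible} for $f$ if
\begin{enumerate}
\item $\ell\nmid 6N$, $\ell\geq 6-2k$, and all $a(n)$ lie in $\Z_{(\ell)}$;
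\item modulo $\ell$, no principal part of $f$ contains a term $q^n$ with $\ell\mid n$.
\end{enumerate}
If $f$ has rational coefficients, all but finitely many primes are admissible.

A \emph{companion} of $f$ is a form $\tilde f=\sum\tilde a(n)q^n\in M^!_{3-k}(\nu)$ with coefficients in $\Z_{(\ell)}$ whose principal parts modulo $\ell$ arise from those of $f$ on multiplying the coefficient of $q^n$ by $\leg n\ell n^r$. This rule involves $\ell$ only through finitely many signs. For example, one of $\pm E_4/(576\eta)$ is a companion of $1/\eta$ for every admissible $\ell$. Below, a term containing the factor $\leg x\ell$ is understood to be $0$ when $\ell\mid x$.

\begin{theorem}\label{thm1}
Let $k\leq 3/2$, let $f\in M_k^!(\nu)$, and let $\ell$ be admissible. Then $f$ has a companion. For every companion $\tilde f$, the form
\[
G:=E_{\ell-1}f-(-1)^s\eta^{-2}[\tilde f,\eta^2]_s\equiv\sum_n\left(a(n)-\leg n\ell\frac{\tilde a(n)}{n^r}\right)q^n\pmod\ell
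\]
is congruent to an element of $M_{k+\ell-1}(\nu)$, and $U_\ell f\equiv U_\ell G$ is congruent to an element of $M_{k+v}(\nu^\ell)$. Moreover, $U_\ell f\equiv0$ if and only if $G\equiv0$ for some companion.
\end{theorem}

In Types I and II, multiplying $U_\ell G$ by the $\ell$-th power of the theta series gives the forms of weights $\ell-1$ and $\ell+1$ considered in \cite{W1}. Wang's theorems also cover some primes that are not admissible, such as $\ell=5$ in Type I, and we do not treat Type III.

Our main result identifies $G$ with a later iterate of $f$. Let $k\leq1/2$. We call $\ell$ \emph{ordinary} if the determinant of the Hecke operator $T(\ell^2)$ on the fixed space $M_{3-k}(\nu)$ is prime to $\ell$. This is automatic when that space is zero. Put
\[
\varepsilon:=\prod_{\delta\mid N}\left(-\leg{-2\delta}\ell v!\right)^{e_\delta}\in\F_\ell^\times,\qquad\gamma:=\varepsilon\,r!\,s!.
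\]

\begin{theorem}\label{thm2}
Let $k\leq1/2$, and let $\ell\nmid 6N$ be a prime with $\ell\geq6-2k$.
\begin{enumerate}
\item Suppose that $\ell$ is ordinary. Then there is an even $J>0$ with the following property. Every $f\in M_k^!(\nu)$ for which $\ell$ is admissible has a companion with $U_\ell^2\tilde f\equiv0$, unique modulo $\ell$, and for this companion
\begin{align}
a(\ell^Jn)&\equiv a(n)-\leg n\ell\frac{\tilde a(n)}{n^r}\pmod\ell&&\text{for all }n,\label{eq_even}\\
a(\ell^{J-1}n)&\equiv-\gamma\,\frac{\tilde a(\ell n)}{n^r}\pmod\ell&&\text{for }\ell\nmid n.\label{eq_odd}
\end{align}
The operator $U_\ell^2$ is invertible on $M_{k+v}(\nu^\ell)$ modulo $\ell$, and $J/2$ may be any positive multiple of its order.
\item Suppose that $\ell$ is not ordinary. Then there is an $f\in M_k^!(\nu)$, with $\ell$ admissible, for which \eqref{eq_even} fails for every companion and every even $J>0$.
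\end{enumerate}
\end{theorem}

We call the companion in (1) \emph{normalized}. Formula \eqref{eq_even} evaluates the ordinary projection $\lim_jU_\ell^{j!}f$ modulo $\ell$. Case (2) does occur: take $N=4$, $k=-7/2$ and $\ell=2411$, a prime that divides $\tau(\ell)$.

The same formulas hold for mock theta functions of weight $1/2$, which belong to none of Wang's three types.

\begin{theorem}\label{thm3}
Let $\ell\nmid6N$ be ordinary for $k=1/2$. Let $f$ be a mock modular form of weight $1/2$ and multiplier $\nu$, with coefficients in $\Z_{(\ell)}$, none of whose polar exponents at any cusp is divisible by $\ell$. Assume that its shadow is a cusp form with $T(\ell^2)$-eigenvalue $\pm(1+\ell)$, as is the case for a unary theta series with real character. Then \eqref{eq_even} and \eqref{eq_odd} hold for some even $J>0$, and all its positive multiples, with a form $\tilde f\in M^!_{5/2}(\nu)$ such that $U_\ell^2\tilde f\equiv 0$. Modulo $\ell$, the polar exponents of $\tilde f$ are among those of $f$. If the only pole of $f$ is at $i\infty$, then $\tilde f$ is the normalized companion.
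\end{theorem}

Let $\overline p(n)$ count overpartitions, and let $\sum\alpha(n)q^n=\sum_{n\geq0}q^{n^2}/(-q;q)_n^2$ be Ramanujan's third order mock theta function. Define
\[
\sum c(n)q^n=\frac{E_4(\tau)}{(q;q)_\infty},\qquad
\sum\overline c(n)q^n=q\frac{(q^2;q^2)_\infty^{17}}{(q;q)_\infty^{10}},\qquad
\sum b(n)q^n=\frac{(q;q)_\infty^{11}}{(q^2;q^2)_\infty^6}.
\]

\begin{corollary}\label{cor_ex}
For every prime $\ell\geq7$ there is an even $J>0$ such that, for all $n\geq0$,
\begin{align*}
p\left(\ell^Jn-\frac{\ell^J-1}{24}\right)&\equiv p(n)-\leg{1-24n}\ell\frac{c(n)}{(1-24n)^2}\pmod\ell,\\
\overline p(\ell^Jn)&\equiv\overline p(n)-\leg{-n}\ell\frac{\overline c(n)}{n^2}\pmod\ell,\\
\alpha\left(\ell^Jn-\frac{\ell^J-1}{24}\right)&\equiv\alpha(n)-\leg{1-24n}\ell\frac{b(n)}{1-24n}\pmod\ell.
\end{align*}
The last congruence also holds for $\ell=5$.
\end{corollary}

Our method also gives non-congruences in every level. For $j=1$ the next statement is due to Choi in negative weight and to Wang in weight $1/2$; see \cite{W3}.

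\begin{corollary}\label{cor_fin}
Let $k\leq1/2$, and let $f\in M_k^!(\nu)$ have rational coefficients and a pole.
\begin{enumerate}
\item For each $j\geq1$, only finitely many primes $\ell$ satisfy $U_\ell^jf\equiv0\pmod\ell$.
\item For all but finitely many ordinary primes $\ell$, we have $U_\ell^jf\not\equiv0\pmod\ell$ for every $j$.
\end{enumerate}
\end{corollary}

The restriction on the weight is needed, since $U_\ell^2(E_4/\eta)\equiv0$ for all $\ell\geq7$. We have not been able to decide whether (2) holds without the word ``ordinary''.

Forms of weight $3-k$ appear in \cite{AB,W3} under the assumption that $U_\ell f\equiv0$, and we take the word ``companion'' from \cite{W3}. The main new ingredient is Proposition \ref{prop_W}, which matches the kernels of $U_\ell^2$ in the weights $r+3/2$ and $s+3/2$. It is a half-integral analogue of the symmetry $k\leftrightarrow\ell+3-k$ in the theta cycles of Tate and Jochnowitz \cite{Jo}.

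The three theorems and Corollary \ref{cor_fin} are proved in Section \ref{sec_proof}. Section \ref{sec_ex} contains examples and the proof of Corollary \ref{cor_ex}.

\section{Proof of results}\label{sec_proof}
Let $\ell\nmid6N$. We write $U=U_\ell$ and $(VH)(q)=H(q^\ell)$. On $\F_\ell((q^{1/24}))$ we have
\begin{equation}\label{eq_UV}
VH=H^\ell,\qquad UV=1,\qquad U\theta=\theta V=0,\qquad VU=1-\theta^{\ell-1}.
\end{equation}
Let $\M^!_\kappa(\nu)$ consist of the reductions of the forms in $M^!_\kappa(\nu)$ with coefficients in $\Z_{(\ell)}$. The multiplier $\nu^\ell$ is that of $g^\ell$. It has the same constant $\varepsilon$ as $\nu$, and $\nu^{\ell^2}=\nu$.

Since $g$ has no zeros outside the cusps, the usual theory of modular forms modulo $\ell$ \cite{K1,K2} applies to $H/g$. We recall what we need.

The form $A:=E_{\ell-1}\equiv1$ has simple zeros, exactly at the supersingular points, and $B:=E_{\ell+1}/12\equiv E_2/12$ vanishes at none of them. We write $H\sim H'$ if two forms, regarded in the same weight, agree at all supersingular points. Thus $H\sim0$ in weight $\kappa$ if and only if $H\in\M^!_{\kappa-\ell+1}(\nu)$. The filtration $w(H)$ of $0\neq H\in\M^!_\kappa(\nu)$ is the least weight congruent to $\kappa$ modulo $\ell-1$ in which $H$ occurs. It satisfies $w(H^\ell)=\ell w(H)$.

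If $\partial$ is the Serre derivative, then $\theta H=A\,\partial H+\kappa BH$. Hence
\begin{equation}\label{eq_theta}
\theta^nH\sim\kappa(\kappa+1)\cdots(\kappa+n-1)B^nH\qquad\text{in weight }\kappa+n(\ell+1),
\end{equation}
and $w(\theta H)=w(H)+\ell+1$ unless $\ell\mid 2w(H)$. We also have $UH=g^\ell\,U(Hg^{-\ell^2})$, and in even weight at least $2$ the operator $U$ is the reduction of $T(\ell)$. So $UH$ is a form with multiplier $\nu^\ell$, of some weight congruent to $\kappa+v$ modulo $\ell-1$.

By the $q$-expansion principle, $H$ has an expansion over $\overline\F_\ell$ at each cusp. These expansions are compatible with products and with $\theta$, and $A$ has expansion $1$. By \eqref{eq_UV}, $U$ acts at each cusp by $\sum a(n)q^n\mapsto\sum a(\ell n)^{1/\ell}q^n$. Let $\M_\kappa(\nu)\subset\M_\kappa^!(\nu)$ be the finite subspace of \emph{holomorphic} forms, those without principal parts. Then $\theta$, $U$ and $V$ preserve holomorphy, and $UH$ is holomorphic if and only if no polar exponent of $H$ is divisible by $\ell$.

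Finally, let $p\nmid6N$ be prime. Since $g(p^2\tau)/g(\tau)$ is invariant under $\Gamma_0(Np^2)$, Shimura's operator \cite{Sh} acts on forms of weight $\kappa$ and multiplier $\nu$ (see also \cite{W2}):
\begin{equation}\label{eq_hecke}
T(p^2)\sum a(n)q^n=\sum\left(a(p^2n)\pm\leg np p^{\kappa-3/2}a(n)+p^{2\kappa-2}a(n/p^2)\right)q^n.
\end{equation}
The sign does not depend on $n$. At a cusp with denominator $c$, the expansion of $T(p^2)H$ is a combination of expansions of $H$ at cusps with the same $\gcd(c,N)$, evaluated at $p^2\tau$, $\tau+i/p$ and $(\tau+i)/p^2$ with $i\in\Z$. The argument $p^2\tau$ occurs exactly once. If $p\equiv1\pmod N$, it comes from the given cusp itself.

\begin{lemma}\label{lem_lift}
Let $\kappa>2$. Every element of $\M_\kappa(\nu)$ is the reduction of a form in $M_\kappa(\nu)$. If $H\in\M^!_{\kappa'}(\nu)$ with $\kappa'\equiv\kappa\pmod{\ell-1}$, then some element of $\M^!_\kappa(\nu)$ has the same principal parts as $H$.
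\end{lemma}
\begin{proof}
Division by $g$ identifies holomorphic forms with sections of $\mathcal L=\omega^{\kappa-k_g}(\lfloor\operatorname{div}g\rfloor)$ on the stack $X_0(N)$, which is smooth and tame over $\Z_{(\ell)}$. By Serre duality, $H^1(\mathcal L)$ in characteristic $\ell$ is dual to the space of cusp forms of weight $2-\kappa<0$ and multiplier $\nu^{-1}$. So it vanishes. The first assertion follows by base change. The second follows because polar parts of sections of $\mathcal L$ at the cusps can then be prescribed freely.
\end{proof}

In particular, by \eqref{eq_hecke}, $\ell$ is ordinary if and only if $U^2$ is bijective on $\M_{r+3/2}(\nu)$.

The next lemma extends a congruence of Baker \cite{Ba}, which corresponds to the form $\eta^2$. Its proof starts from the observation on theta series that underlies \cite{BCO,W1}.

\begin{lemma}\label{lem_frob}
Every $H\in\M^!_\kappa(\nu)$ satisfies $H^{\ell^2}\sim\varepsilon B^{(\ell-1)\kappa}H$.
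\end{lemma}
\begin{proof}
For $\eta_\delta:=\eta(\delta\tau)=\sum_{m\geq1}\leg{12}mq^{\delta m^2/24}$, Euler's criterion gives
\[
\theta^v\eta_\delta=\leg{24\delta}\ell\left(\eta_\delta-\leg{12}\ell\eta_\delta^{\ell^2}\right).
\]
Regard this in weight $\ell^2/2$, where $\eta_\delta\sim0$. As $1/2\equiv-v$, \eqref{eq_theta} shows that the left side is $\sim(-1)^vv!B^v\eta_\delta$. Therefore
\[
\eta_\delta^{\ell^2}\sim-\leg{-2\delta}\ell v!\,B^v\eta_\delta.
\]
Taking products proves the lemma for every eta-quotient. For $g_2=\eta_4^8/\eta_2^4\in M_2(\Gamma_0(4))$ the constant is $1$, because $(v!)^4\equiv1$. In general $H=gg_2^iu$, where $i\in\Z$ and $u$ is a regular function on $Y_0(4N)$ over $\F_\ell$. The supersingular points of this curve are rational over $\F_{\ell^2}$, so $u^{\ell^2}\sim u$.
\end{proof}

The first assertion below is Bol's identity modulo $\ell$. The others are a quantitative form of the theta-cycle computation in \cite{Jo}.

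\begin{lemma}\label{lem_bol}
Let $H\in\M_\kappa^!(\nu)$, and let $1\leq n\leq\ell-1$ satisfy $\kappa+n\equiv1\pmod\ell$. Then
\[
Z:=\theta^nH=(-1)^n\eta^{-2}[H,\eta^2]_n\in\M^!_{\kappa+2n}(\nu).
\]
With $\kappa':=\ell-n+(\kappa+n-1)/\ell$ we have $UH\in\M^!_{\kappa'}(\nu^\ell)$, and
\begin{equation}\label{eq_Uss}
n!\,(UH)^\ell\sim B^{\ell-1-n}Z\qquad\text{in weight }\ell\kappa'.
\end{equation}
In particular, if $UH=0$, then $Z\in\M^!_{\kappa+2n-\ell+1}(\nu)$.
\end{lemma}
\begin{proof}
For $j<n$ the coefficient $\binom{\kappa+n-1}{n-j}$ is divisible by $\ell$, so only the term $j=n$ of the bracket survives. By \eqref{eq_UV}, $(UH)^\ell=H-\theta^{\ell-1-n}Z$. The last term has weight
\[
\kappa+2n+(\ell-1-n)(\ell+1)=\kappa+(\ell-1)(\ell+1-n)=\ell\kappa'.
\]
It follows that $w(UH)\leq\kappa'$, that $\kappa'\equiv\kappa+v\pmod{\ell-1}$, and that $H\sim0$ in weight $\ell\kappa'$. Since $\kappa+2n\equiv n+1\pmod\ell$, \eqref{eq_theta} gives $\theta^{\ell-1-n}Z\sim\frac{(\ell-1)!}{n!}B^{\ell-1-n}Z$. Wilson's theorem now yields \eqref{eq_Uss}.
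\end{proof}

For integers $r,s\geq1$ with $r+s=v$, the lemma applies in the following cases. The first is also valid for $r=0$.
\begin{equation}\label{eq_table}
\begin{array}{c|c|c|c}
\kappa&n&\kappa+2n&\kappa'\\ \hline
3/2-r&v+r&\ell+r+1/2&s+3/2\\
s+3/2&r&\ell/2+r+1&\ell-r+1/2\\
\ell-r+1/2&v+r+1&2\ell+r+3/2&s+3/2
\end{array}
\end{equation}
By the last two rows, $U^2$ preserves the weight $s+3/2$. By symmetry it preserves the weight $r+3/2$. Note that the condition $\ell\geq 6-2k$ says that $s\geq1$, and that $k+v=s+3/2$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Modulo $\ell$, a companion is an element of $\M^!_{r+3/2}(\nu)$ with the same principal parts as $\theta^{v+r}f$. For $r\geq1$ it exists by Lemma \ref{lem_lift}. For $r=0$ we have $T(\ell^2)f=U^2f\pm\theta^vf$ with $U^2f$ holomorphic, so $\pm T(\ell^2)f$ is a companion.

Lemma \ref{lem_bol} for $\tilde f$, with $n=s$, shows that $G=f-\theta^s\tilde f\in\M^!_{k+\ell-1}(\nu)$. This is the stated expansion, because $n^s=\leg n\ell n^{-r}$. The principal parts of $\theta^s\tilde f$ are those of $\theta^{\ell-1}f$, and by admissibility these are the principal parts of $f$. So $G$ is holomorphic. Further $UG=Uf$, and this form lies in $\M_{k+v}(\nu^\ell)$ by the first row of \eqref{eq_table}. Both forms lift by Lemma \ref{lem_lift}.

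If $G=0$, then $Uf=0$. Conversely, let $Uf=0$. Then $\theta^{v+r}f$ has weight $r+3/2$ by Lemma \ref{lem_bol}, so it is a companion, and for this companion $G=f-\theta^{\ell-1}f=0$.
\end{proof}

We now come to the key step. The two terms in \eqref{eq_W} have weight about $\ell^2/2$, but their sum has small weight.

\begin{proposition}\label{prop_W}
Let $r,s\geq1$ be integers with $r+s=v$, and let $\gamma=\varepsilon\,r!\,s!$. For $F\in\M^!_{s+3/2}(\nu)$ with $U^2F=0$, put
\begin{equation}\label{eq_W}
W_rF:=V\theta^rF+\gamma\,\theta^{v+r}UF.
\end{equation}
Then $W_rF\in\M^!_{r+3/2}(\nu^\ell)$, $U^2W_rF=0$ and $W_sW_rF=\gamma F$. In particular, the kernels of $U^2$ on $\M_{s+3/2}(\nu)$ and on $\M_{r+3/2}(\nu^\ell)$ are isomorphic.
\end{proposition}
\begin{proof}
Put $Z=\theta^rF$, $P=UF$ and $h=W_rF=Z^\ell+\gamma\theta^{v+r}P$. By \eqref{eq_table}, $Z$ has weight $\ell/2+r+1$ and $P$ has weight $\mu:=\ell-r+1/2$. So both terms of $h$ have weight
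\[
\lambda:=\ell(\ell/2+r+1)=\mu+(v+r)(\ell+1),\qquad\text{and}\qquad\lambda\equiv r+3/2\pmod{\ell-1}.
\]
By \eqref{eq_Uss}, $r!P^\ell\sim B^{\ell-1-r}Z$. Raise this to the $\ell$-th power and apply Lemma \ref{lem_frob} to $P$. Since $(\ell-1)\mu-\ell(\ell-1-r)=v+r$, we get
\[
Z^\ell\sim\varepsilon\,r!\,B^{v+r}P.
\]
On the other hand $\mu\equiv s+1\pmod\ell$, so \eqref{eq_theta} gives
\[
\theta^{v+r}P\sim\frac{(\ell-1)!}{s!}B^{v+r}P=-\frac1{s!}B^{v+r}P.
\]
Hence $h\sim0$ in weight $\lambda$. If $h\neq0$, this means that $w(h)<\lambda$, and there are two cases.

If $\ell\mid2w(h)$, then $\lambda-w(h)$ is divisible by both $\ell$ and $\ell-1$. So
\[
w(h)\leq\lambda-\ell(\ell-1)=\ell(3/2-s).
\]
The right side is negative for $s\geq2$, and it equals $r+3/2$ for $s=1$.

If $\ell\nmid2w(h)$, then $w(h)=w(\theta h)-\ell-1$, where $\theta h=\gamma\theta^{v+r+1}P$. As $UP=0$, Lemma \ref{lem_bol} and the third row of \eqref{eq_table} give $w(\theta h)\leq\ell+r+5/2$. So again $w(h)\leq r+3/2$.

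This proves that $h\in\M^!_{r+3/2}(\nu^\ell)$. By \eqref{eq_UV} we have $Uh=\theta^rF$, and so $U^2h=0$. Also $\theta^sh=\gamma\theta^{\ell-1}P=\gamma P$. Therefore
\[
W_sh=\gamma VUF+\gamma\theta^{\ell-1}F=\gamma F.
\]
The last assertion follows by symmetry, since $W_r$ and $W_s$ preserve holomorphy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) The polar exponents of a companion $\tilde f$ are prime to $\ell$, so $U^2\tilde f\in\M_{r+3/2}(\nu)$. The companions form a coset of this space, and $U^2$ is bijective on it. So exactly one companion satisfies $U^2\tilde f=0$. For this companion put
\begin{equation}\label{eq_F}
F:=Vf-W_s\tilde f=V(f-\theta^s\tilde f)-\gamma\,\theta^{\ell-1-r}U\tilde f.
\end{equation}
The form $Vf$ has weight $\ell k=s+3/2-(r-1)(\ell-1)$, and $W_s\tilde f$ has weight $s+3/2$ by Proposition \ref{prop_W}. Both terms on the right of \eqref{eq_F} are holomorphic. Hence
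\[
F\in\M_{s+3/2}(\nu^\ell),\qquad UF=f-\theta^s\tilde f,\qquad U^2F=Uf.
\]
By Proposition \ref{prop_W} and ordinarity, $U^2$ is bijective on the finite space $\M_{s+3/2}(\nu^\ell)$. If $J/2$ is a positive multiple of its order, then
\[
U^{J-1}f=U^JF=F,\qquad U^Jf=UF=f-\theta^s\tilde f.
\]
Comparing coefficients gives \eqref{eq_odd} and \eqref{eq_even}.

(2) We first show that $U:\M^!_k(\nu)\to\M^!_{s+3/2}(\nu^\ell)$ is onto. The trace from level $36N$ to level $N$ has degree prime to $\ell$. It commutes with $\theta$ and $V$, hence with $U$. So we may assume that $36\mid N$. There are then no elliptic points, and both spaces are modules of sections of line bundles on the affine curve $Y_0(N)$. Since $U(u^\ell f)=u\,Uf$ for functions $u$, the image is a submodule. It suffices to show that its elements have no common zero.

By the proof of Lemma \ref{lem_bol}, $(Uf)^\ell=A^{s+2}f-\theta^sZ$, where $Z=\pm\eta^{-2}[f,\eta^2]_{v+r}$. Written in terms of Serre derivatives, $Z$ is $\partial^{v+r}f$ plus lower derivatives with coefficients in $\F_\ell[E_4,E_6]$. In a local parameter, $\partial$ is an operator of order one whose leading coefficient is a unit, by the Kodaira-Spencer isomorphism. At a point where $A\neq0$, choose $f$ with a zero of order exactly $\ell-1$. Then $\theta^sZ$, and hence $Uf$, is nonzero there. At a supersingular point choose $f$ with a zero of order exactly $v+r$. Then $Z$ is nonzero there, and so is $Uf$ by \eqref{eq_Uss}. This proves surjectivity.

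If $\ell$ is not ordinary, Proposition \ref{prop_W} gives $0\neq F\in\M_{s+3/2}(\nu^\ell)$ with $U^2F=0$. Choose $f$ with $Uf=F$. As $F$ is holomorphic, $\ell$ is admissible for $f$. Applying $U$ to \eqref{eq_even} would give $F=U^JF=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $r=1$ and $s+3/2=\ell/2$. Let the eigenvalue of the shadow be $\psi(1+\ell)$ with $\psi=\pm1$. The shadow of $\ell\,T(\ell^2)f$ is the image under $T(\ell^2)$ of the shadow of $f$ \cite[Section 7]{BO}. Hence
\[
h:=\ell\,T(\ell^2)f-\psi(1+\ell)f\in M^!_{1/2}(\nu).
\]
By \eqref{eq_hecke}, $h$ is $\ell$-integral with reduction $V^2f\pm\theta^vf-\psi f$. The first row of \eqref{eq_table} gives
\[
Y:=Uh=Vf-\psi Uf\in\M^!_{\ell/2}(\nu^\ell).
\]
Each polar exponent of $h$ is $n$ or $\ell^2n$ for a polar exponent $n$ of $f$, because $n/\ell^2\notin\frac1{24N}\Z$. So the polar exponents of $Y$ have the form $\ell n$, those of $UY$ have the form $n$, and $Y$ has the same principal parts as $V\theta^{\ell-1}UY$.

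By Lemma \ref{lem_lift} and ordinarity, there is a unique $\tilde f\in\M^!_{5/2}(\nu)$ that has the principal parts of $\theta^{v+1}UY$ and satisfies $U^2\tilde f=0$. Then $W_s\tilde f$ has the principal parts of $Y$, so
\[
D:=Y-W_s\tilde f\in\M_{\ell/2}(\nu^\ell).
\]
Define the $q$-series $F$ by \eqref{eq_F}. It need not be modular, but
\begin{equation}\label{eq_mock}
F=D+\psi Uf,\qquad U^2F=Uf=\psi(F-D).
\end{equation}
As $U^2$ is bijective on $\M_{\ell/2}(\nu^\ell)$, it maps the finite space $\M_{\ell/2}(\nu^\ell)+\F_\ell F$ onto itself. So $U^JF=F$ for some even $J>0$, and we conclude as in Theorem \ref{thm2}.

If the only pole of $f$ is at $i\infty$, the same holds for $h$ and for $UY=f-\psi U^2f$. Then $UY$ has the principal parts of $f$, and $\tilde f$ is a companion.
\end{proof}

For Corollary \ref{cor_fin} we use a special case of a theorem of Choi, as stated in \cite[Theorem 2.4]{W3}. Let $\sum x(n)q^n$ and $\sum y(n)q^n$ be weakly holomorphic forms of half-integral weights with rational coefficients, and let $r\geq1$ be an integer. If $x(0)=0$ and $y(n)=\pm n^rx(n)$ for all $n$, with arbitrary signs, then both forms vanish.

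\begin{proof}[Proof of Corollary \ref{cor_fin}]
Part (2) follows from the case $j=1$ of part (1), because $U^{J+1}f=Uf$ at admissible ordinary primes. For (1) we may take $j=2i+1$. Suppose that $U^{2i+1}f=0$ for infinitely many $\ell$.

Let $d=\dim M_{3-k}(\nu)$, and fix a prime $p\equiv1\pmod{24N}$. The operator $T(p^2)$ multiplies the most negative polar exponent by $p^2$. So the forms $T(p^2)^mf$, $0\leq m\leq id$, span a $\Q$-space $\Lambda$ of dimension $id+1$. For large $\ell$ their reductions are independent, and $\ell$ is admissible for each of them. By \eqref{eq_hecke} they are all killed by $U^{2i+1}$. Thus $U$ maps their span into the kernel of $U^{2i}$ on $\M_{s+3/2}(\nu^\ell)$. By Proposition \ref{prop_W} this kernel has dimension at most $id$. So some nonzero $\phi_\ell$ in the span satisfies $U\phi_\ell=0$.

We finish as in \cite[Theorem 2.1]{W3}. By Lemma \ref{lem_bol}, $\theta^{v+r}\phi_\ell$ has weight $3-k$. Its poles are bounded independently of $\ell$. By Lemma \ref{lem_lift} it is a reduction from the space $\Lambda'$ of rational forms in $\Delta^{-e}M_{3-k+12e}(\nu)$, for a fixed $e$. Pass to a subsequence of primes along which each $\leg n\ell$, $n\neq0$, is eventually equal to a constant $\chi(n)$. By Choi's theorem the linear system
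\[
x(0)=y(0)=0,\qquad y(n)=\chi(n)n^rx(n)\quad(n\neq0)
\]
has only the zero solution in $\Lambda\oplus\Lambda'$. So a finite subsystem has full rank, and it keeps full rank modulo all large $\ell$. But $(\phi_\ell,\theta^{v+r}\phi_\ell)$ is a nonzero solution for large $\ell$ in the subsequence, a contradiction.
\end{proof}

\section{Examples}\label{sec_ex}
The three examples below prove Corollary \ref{cor_ex}, on taking a common multiple of the three exponents $J$.

\subsection{Partitions and colored partitions}
Let $t\in\{1,3,5,7,11\}$ and $f=\eta^{-t}=\sum p_t(n)q^{n-t/24}$. Then $r=(t+3)/2$, and every prime $\ell\geq t+6$ is admissible. Since $\eta^tM_{3-k}(\nu)\subset S_{t+3}(\SL_2(\Z))=0$, every such prime is ordinary and the companion is unique modulo $\ell$. It is
\[
\tilde f=\leg{-t/24}\ell\left(-\frac t{24}\right)^r\frac{E_{t+3}}{\eta^t}.
\]
Write $E_{t+3}/(q;q)_\infty^t=\sum c_t(n)q^n$ and $x=1-24n/t$. Theorem \ref{thm2} gives
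\[
p_t\left(\ell^Jn-\frac{t(\ell^J-1)}{24}\right)\equiv p_t(n)-\leg x\ell\frac{c_t(n)}{x^r}\pmod\ell.
\]
The case $t=1$ is the first congruence of Corollary \ref{cor_ex}. For $n=1$ its right side is $288/529$ or $770/529$ according as $\leg{-23}\ell$ is $1$ or $-1$. So the constants $288$ and $770$, which arise in the proofs by contradiction in \cite{AB,W1}, are values of $529\,p((23\ell^J+1)/24)$ modulo $\ell$.

For $\ell=13$, Ono \cite[Section 4]{O1} found that $U^{2i+2}f\equiv10\cdot6^i\eta^{23}$. So we may take $J=24$, and $U^Jf\equiv6\eta^{23}$. This agrees with $288/529\equiv6\pmod{13}$.

\subsection{Overpartitions}
Let $f=\eta(2\tau)/\eta(\tau)^2$, so that $N=2$ and $r=2$. The only polar term is a multiple of $q^{-1/16}$ at the cusp $0$, so every $\ell\geq7$ is admissible. The form
\[
E=\frac{E_4(\tau)-E_4(2\tau)}{240}=\frac{\eta(2\tau)^{16}}{\eta(\tau)^8}
\]
has the value $1/256$ at that cusp. Hence $\tilde f=\leg{-1}\ell Ef$ is a companion.

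If $H\in\M_{7/2}(\nu)$ has no constant term at $i\infty$, then $H/f$ has weight $4$ on $\Gamma_0(2)$ and vanishes at both cusps. So $H=0$ by the valence formula. This shows that $\ell$ is ordinary and that $U^2\tilde f=0$; the latter also follows from \cite{W2}. Theorem \ref{thm2} gives the second congruence.

\subsection{A mock theta function}
Let $f=\sum\alpha(n)q^{n-1/24}$. By Zwegers \cite{Zw}, its completion $\widehat f$ has weight $1/2$ and shadow proportional to $\sum_{m\geq1}\leg{-12}mmq^{m^2/24}$. The function $\tau^{-1/2}\widehat f(-1/\tau)$ has exponents in $\frac13+\frac12\Z$ and no principal part. The eta-quotient
\[
g=\eta(\tau)^{11}/\eta(2\tau)^6
\]
has weight $5/2$, and its expansions at $i\infty$ and $0$ begin with $q^{-1/24}$ and $q^{1/3}$. The stabilizers of these two cusps generate $\Gamma_0(2)$, so $\widehat f$ has the multiplier $\nu$ of $g$.

For $H\in M_{5/2}(\nu)$, the function $H/g$ is holomorphic on $X_0(2)$ and vanishes at $i\infty$. So $M_{5/2}(\nu)=0$, and every $\ell\geq5$ is ordinary. The companion is $\tilde f=-\frac1{24}\leg{-24}\ell g$, and Theorem \ref{thm3} gives the third congruence.

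For $\ell=5,7$ the valence formula gives $\M_{\ell/2}(\nu^\ell)=0$. Then $D=0$ in \eqref{eq_mock}, and we obtain an exact analogue of \eqref{eq_32}:
\[
\leg{-3}\ell\alpha(\ell^2n-\delta_\ell)\equiv\alpha(n)-\leg{1-24n}\ell\frac{b(n)}{1-24n}\pmod\ell.
\]
For $n=1$ the right side is $34/23\equiv3$ for both primes, in agreement with $\alpha(24)=-53$ and $\alpha(47)=486$.

\end{document}
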